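\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf{C}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\tensor}{\otimes}

\begin{document}

\title{Independent axioms for the category of sets and relations}
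\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Kornell's characterization of the category of sets and relations to one with independent hypotheses, and we give a version that mentions no dagger. We also give a single list of axioms whose models are exactly the dagger categories of sets and relations and of real, complex, and quaternionic Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A \emph{dagger} on a category assigns to each morphism $r\colon X\to Y$ a morphism $r^\dagger\colon Y\to X$, so that $\id^\dagger=\id$, $r^{\dagger\dagger}=r$, and $(sr)^\dagger=r^\dagger s^\dagger$. The converse is a dagger on the category $\Rel$ of sets and relations. The adjoint is a dagger on the category $\Hilb_\FF$ of Hilbert spaces over $\FF$ and bounded operators. A morphism $k$ with $k^\dagger k=\id$ is a \emph{dagger monomorphism}, and if it is also a kernel, then it is a \emph{dagger kernel} \cite{HeunenJacobs}.

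Kornell \cite{Kornell} isolated seven properties that are common to the dagger symmetric monoidal categories $\Rel$, $\Hilb_\RR$, and $\Hilb_\CC$. With $I$ the monoidal unit, they are the following:
\begin{enumerate}
\item[(A)] a zero object exists;
\item[(B)] every morphism has a dagger kernel;
\item[(C)] every dagger kernel $k$ is jointly epic with $k^\perp=\ker(k^\dagger)$;
\item[(D)] any two objects have a dagger biproduct;
\item[(E)] $I$ is nonzero;
\item[(F)] the nonzero morphisms $I\to I$ are invertible;
\item[(G)] the morphisms $a\tensor b\colon I\tensor I\to X\tensor Y$ are jointly epic for all $X$ and $Y$.
\end{enumerate}
His main theorem \cite[Theorem~1.1]{Kornell} concerns a dagger symmetric monoidal category that satisfies A--G. Such a category is equivalent to $\Rel$ exactly when it has dagger duals and dagger biproducts of all families. It is equivalent to $\Hilb_\RR$ or $\Hilb_\CC$ exactly when its dagger monomorphisms are kernels and its wide subcategory of dagger kernels has directed colimits.

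We improve this theorem in two ways. First, we characterize $\Rel$ with much less. Consider the following axioms on a monoidal category, which need not be symmetric or have a dagger:
\begin{enumerate}
\item[(1)] every family of copies of $I$ has a coproduct;
\item[(2)] every object has a dual;
\item[(3)] $I$ is a separator;
\item[(4)] exactly one morphism $I\to I$ is not invertible.
\end{enumerate}
They turn out to imply that there is a zero object. We call a dagger \emph{definite} if $a^\dagger a=0$ implies $a=0$ for all $a\colon I\to X$.

\begin{theorem}\label{main}
Let $(\C,\tensor,I)$ be a monoidal category that satisfies axioms 1--4. There is a full and faithful strong monoidal functor $J\colon\Rel\to\C$, and every object of $\C$ is a retract of an object in its image. Furthermore, the following are equivalent:
\begin{enumerate}
\item[(i)] $(\C,\tensor,I)$ is equivalent to $(\Rel,\times,\{\ast\})$;
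\item[(ii)] $\C$ admits a definite dagger;
\item[(iii)] $\C$ admits a dagger, and every morphism into $I$ has a kernel;
\item[(iv)] every object is isomorphic to its dual, and every morphism into $I$ has a kernel.
\end{enumerate}
In this case, every definite dagger makes $\C$ a dagger monoidal category and $J$ a dagger monoidal equivalence, and $J$ respects any braiding on $\C$.
\end{theorem}

In (ii) and (iii), the dagger is not assumed to be compatible with the monoidal product, the duals, the coproducts, or the kernels. Kornell's hypotheses for $\Rel$ directly imply axioms 1--4 and (ii). Thus, axioms A--D can be replaced by definiteness alone. In particular, axiom C, which supplies the distributive law in his proof, is redundant. Condition (iv) characterizes $\Rel$ with no dagger at all. Together with axioms 2--4, it also holds for the finite-dimensional vector spaces over any field.

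If the dagger is compatible with the monoidal product, then duals can be weakened to internal homs.

\begin{corollary}\label{closed}
A dagger monoidal category is equivalent to $(\Rel,\times,\{\ast\},\dagger)$ if and only if it is closed, its dagger is definite, and it satisfies axioms 1, 3, and 4.
\end{corollary}

Second, we dispense with the two separate lists of additional hypotheses in Kornell's theorem. The categories $\Rel$ and $\Hilb_\FF$ share three more properties:
\begin{enumerate}
\item[(F$'$)] two morphisms $X\to I$ with the same kernel differ by an automorphism of $I$;
\item[(G$'$)] the dagger kernels $I\to X$ are jointly epic for all $X$;
\item[(H)] every family of copies of $I$ has an $\ell^2$-coproduct.
\end{enumerate}
An $\ell^2$-coproduct is universal only among bounded cocones; see section~\ref{terms}.

\begin{theorem}\label{shared}
A dagger category $\C$ with an object $I$ satisfies axioms A--E, F$\,'$, G$\,'$, and H if and only if it is dagger equivalent to $\Rel$, $\Hilb_\RR$, $\Hilb_\CC$, or $\Hilb_\HH$, with $I$ corresponding to a singleton or to a one-dimensional space. If, in addition, $\C$ is dagger symmetric monoidal with unit $I$ and satisfies axiom G, then $\Hilb_\HH$ does not occur, and the equivalence is symmetric monoidal.
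\end{theorem}

Section~\ref{independence} shows that axioms 1--4 and definiteness are independent, as are the five hypotheses of Corollary~\ref{closed}. It also shows that Theorem~\ref{shared} fails if F$'$ is replaced by F, if G$'$ is replaced by G, or if H is replaced by directed colimits of dagger kernels.

The characterization of $\Hilb_\RR$ and $\Hilb_\CC$ is due to Heunen and Kornell \cite{HeunenKornell}. Lack and Tobin removed its monoidal structure \cite{LackTobin}; see also \cite{PasekaVetterlein}. The Hilbert space case of Theorem~\ref{shared} follows their route through Sol\`er's theorem \cite{Soler}. The point of that theorem is that the same axioms admit $\Rel$ and nothing else. Axiom H adapts the $\ell^2$-products that Di Meglio and Heunen defined in an additive setting \cite{DiMeglioHeunen}, following work of Fritz and Westerbaan \cite{FritzWesterbaan}.

Theorem~\ref{main} draws on the theory of completely distributive lattices. Among complete lattices and join-preserving maps, these are the objects whose identity is a join of rank-one maps \cite{Raney2}, the objects that have duals \cite{HiggsRowe}, and the retracts of power sets \cite{RosebrughWood}. Section~\ref{lattices} carries these ideas over to a category in which no order is given. By contrast, the theory of allegories \cite{FreydScedrov} and that of monoidal quantaloids \cite{JencaLindenhovius} concern categories with ordered homsets. We obtain the order by adapting the argument of Houston \cite{Houston}, extended in \cite{GarnerSchappi}, that duals turn finite coproducts into biproducts, and by using Kornell's Eilenberg swindle \cite[Lemma~4.1]{Kornell}.

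\section{Monoidal categories and daggers}\label{terms}

This section fixes the meaning of the terms above. Categories are locally small, families are indexed by sets, and we assume enough choice to invert equivalences. We write composition as juxtaposition, and we suppress associators and unitors.

A \emph{state} of $X$ is a morphism $I\to X$, an \emph{effect} on $X$ is a morphism $X\to I$, and a \emph{scalar} is a morphism $I\to I$. In a monoidal category, scalars commute, and $\lambda\tensor\mu=\lambda\mu$. The object $I$ is a \emph{separator} if the states of each object are jointly epic. The coproduct of copies of $I$ indexed by a set $M$ is the \emph{copower} $M\cdot I$. Its inclusions are written $i_\alpha$, and $[a_\alpha]$ is the morphism that takes each $i_\alpha$ to $a_\alpha$. In $\Rel$, states and effects are subsets, and $M\cdot I=M$.

A \emph{dual} of $X$ is an object $X^*$ with morphisms $\eta\colon I\to X\tensor X^*$ and $\epsilon\colon X^*\tensor X\to I$ such that
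\[
(\id_X\tensor\epsilon)(\eta\tensor\id_X)=\id_X,\qquad
(\epsilon\tensor\id_{X^*})(\id_{X^*}\tensor\eta)=\id_{X^*}.
\]
Axiom 2 asks for duals on this one side only. These equations make $-\tensor X$ left adjoint to $-\tensor X^*$, and they make $X\tensor-$ right adjoint to $X^*\tensor-$.

A monoidal category is \emph{closed} if each functor $-\tensor X$ has a right adjoint $[X,-]$. We write $\ev\colon[X,Y]\tensor X\to Y$ for the counit. Morphisms $r\colon X\to Y$ then correspond bijectively to their \emph{names} $\hat r\colon I\to[X,Y]$. For a state $a$ of $X$, we put $\ev_a=\ev(\id\tensor a)$, so that $\ev_a\hat r=ra$. We also put $X^*=[X,I]$ and write $\epsilon$ for $\ev\colon X^*\tensor X\to I$. Axiom 2 implies closedness with $[X,Y]=Y\tensor X^*$, so this notation is consistent. In that case,
\begin{equation}\label{snake}
(\id_X\tensor\ev_a)\eta=a\qquad\text{for all states $a$ of $X$.}
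\end{equation}

A morphism $u$ is \emph{unitary} if $u^\dagger=u^{-1}$. A \emph{dagger monoidal category} is a monoidal category with a dagger such that $(r\tensor s)^\dagger=r^\dagger\tensor s^\dagger$ and the coherence isomorphisms are unitary. A \emph{dagger equivalence} is a full and faithful functor that preserves the dagger and is surjective on objects up to unitaries. It is a \emph{dagger monoidal equivalence} if it is strong monoidal with unitary structure morphisms.

Axioms A and B imply definiteness. Indeed, if $a^\dagger a=0$, then $a=kb$ for $k=\ker(a^\dagger)$, and $b=k^\dagger a=(a^\dagger k)^\dagger=0$. Axioms A, E, and F imply axiom 4, and axiom G with $Y=I$ is axiom 3. Hence, Theorem~\ref{main} contains Kornell's characterization of $\Rel$.

A \emph{dagger biproduct} is a coproduct whose inclusions are dagger kernels that are pairwise \emph{orthogonal}, meaning that $i_\beta^\dagger i_\alpha=0$ for $\alpha\neq\beta$. Under axioms A and D, parallel morphisms can be added, and composition and the dagger are additive. We then call a family $\{a_\alpha\}_{\alpha\in M}$ of states of $Y$ \emph{bounded} if there is a morphism $b\colon Y\to Y$ such that, for each finite $N\subseteq M$, some morphism $c$ into $Y$ satisfies
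\[
\sum_{\alpha\in N}a_\alpha a_\alpha^\dagger+cc^\dagger=b.
\]
An \emph{$\ell^2$-coproduct} of copies of $I$ indexed by $M$ is an object $S$ with pairwise orthogonal, jointly epic dagger kernels $i_\alpha\colon I\to S$ such that every bounded family indexed by $M$ has the form $\{ri_\alpha\}$ for some morphism $r$. In $\Rel$, we may take $S=M$, because it is a coproduct. In $\Hilb_\FF$, we may take $S=\ell^2(M)$, because a bounded family satisfies $\sum_\alpha|\langle a_\alpha|y\rangle|^2\leq\|b\|\,\|y\|^2$.

\section{Copowers and scalars}\label{scalars}

Let $(\C,\tensor,I)$ be a monoidal category that satisfies axioms 1, 3, and 4. In this section and the next, we assume either axiom 2 or the following alternative:
\begin{enumerate}
\item[(2$'$)] $\C$ is a closed dagger monoidal category.
\end{enumerate}
In both cases, $-\tensor X$ is a left adjoint, so it preserves coproducts and jointly epic families. In particular, the states $i_\alpha\tensor i_\beta=(i_\alpha\tensor\id)i_\beta$ make $(M\cdot I)\tensor(N\cdot I)$ a copower indexed by $M\times N$. We will construct sums of states and show that there are only two scalars.

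\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] The effects on each object separate its states.
\item[(b)] The states $a\tensor b$ of $X\tensor Y$ are jointly epic.
\item[(c)] There is a zero object, and $0$ is the scalar that is not invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under axiom 2$'$, apply the dagger to axiom 3. Under axiom 2, let $\varphi a=\varphi b$ for all effects $\varphi$. The effects $\ev_a$ and $\ev_b$ on $X^*$ agree on every state $\hat\varphi$, so they are equal. Hence, $a=b$ by \eqref{snake}.

(b) The morphisms $a\tensor\id_Y$ are jointly epic, and $a\tensor b=(a\tensor\id_Y)b$.

(c) The empty copower $O$ is initial. Under axiom 2$'$, it is therefore terminal. Assume axiom 2. For each object $X$, the object $O\tensor X$ is initial. Thus, $\eta\colon I\to O\tensor O^*$ yields a state $z$ of $O$, and $z\tensor\id_X$ yields a morphism $X\to O$. Let $t\colon O\to I$, and let $z'$ be any state of $O$. We have $zt=z't=\id_O$, and scalars commute, so
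\[
tz'=(tz)(tz')=(tz')(tz)=tz.
\]
Composing with $z$ gives $z'=z$. By axiom 3, there is only one morphism $X\to O$, so $O$ is a zero object.

If the zero scalar were invertible, then it would be the only scalar, contrary to axiom 4.
\end{proof}

Let $p_\alpha$ be the effect on $M\cdot I$ that is defined by $p_\alpha i_\beta=\delta_{\alpha\beta}$.

\begin{lemma}\label{coordinates}
The effects $p_\alpha$ are jointly monic, and $M\cdot I$ has a state $\Delta$ such that $p_\alpha\Delta=1$ for all $\alpha\in M$.
\end{lemma}

\begin{proof}
Let $S=M\cdot I$. We first find an object $P$, states $j_\alpha$ of $P$, effects $q_\alpha$ on $P$, and a state $w$ of $S\tensor P$ such that the morphisms $\id_S\tensor q_\alpha$ are jointly monic and
\[
q_\beta j_\alpha=\delta_{\alpha\beta},\qquad(\id_S\tensor q_\alpha)w=i_\alpha.
\]

Under axiom 2, take $P=S^*$, $j_\alpha=\hat p_\alpha$, $q_\alpha=\ev_{i_\alpha}$, and $w=\eta$. The first equation is immediate, and the second is \eqref{snake}. An effect $\varphi$ on $S$ is determined by the scalars $\varphi i_\alpha=q_\alpha\hat\varphi$, so the $q_\alpha$ are jointly monic by axiom 3. The right adjoint $S\tensor-$ preserves this property.

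Under axiom 2$'$, take $P=S$, $j_\alpha=p_\alpha^\dagger$, and $q_\alpha=i_\alpha^\dagger$. Since the states $i_\alpha\tensor i_\beta$ make $S\tensor S$ a copower, the morphisms $\id_S\tensor i_\beta$ make it a coproduct of copies of $S$. Their daggers $\id_S\tensor q_\beta$ make it a product. This gives both $w$ and joint monicity.

Now define $h\colon S\tensor P\to S$ by $h(i_\alpha\tensor\id_P)=i_\alpha q_\alpha$, and define $d\colon S\to S\tensor P$ by $di_\alpha=i_\alpha\tensor j_\alpha$. Composing with the coproduct inclusions, we verify that
\[
hd=\id_S,\qquad(\id_S\tensor q_\beta)d=i_\beta p_\beta,\qquad p_\beta h=p_\beta\tensor q_\beta.
\]
By the first two equations, the $p_\beta$ are jointly monic. By the third, $\Delta=hw$ satisfies $p_\beta\Delta=p_\beta(\id_S\tensor q_\beta)w=p_\beta i_\beta=1$.
\end{proof}

\begin{definition}
The \emph{sum} of a family of states of $X$ is $\sum_\alpha a_\alpha=[a_\alpha]\Delta$.
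\end{definition}

Evidently, $r\sum_\alpha a_\alpha=\sum_\alpha ra_\alpha$ for every morphism $r$ out of $X$. A sum of zero states, including the empty sum, is zero.

\begin{proposition}\label{two}
The only scalars are $0$ and $1$. A sum of scalars is $1$ if and only if one of its terms is $1$.
\end{proposition}

\begin{proof}
Given scalars $\{\lambda_\alpha\}_{\alpha\in M}$, let $g=[i_\alpha\lambda_\alpha]$ and $\nabla=[1]$. Since $p_\alpha g=\lambda_\alpha p_\alpha$, the state $g\Delta$ is the unique state whose \emph{coordinates} $p_\alpha g\Delta$ are the $\lambda_\alpha$. Furthermore, $\sum_\alpha\lambda_\alpha=\nabla g\Delta$.

For a function $f\colon M\to N$, let $f_*=[i_{f(\alpha)}]\colon M\cdot I\to N\cdot I$. Since $\nabla f_*=\nabla$, the coordinates of $f_*g\Delta$ have the same sum as the $\lambda_\alpha$. If $f$ is injective, then these coordinates are the $\lambda_\alpha$, reindexed and extended by zeros. Thus, reindexing and inserting zeros do not change a sum. For general $f$, we have $p_\beta f_*g=[\delta_{f(\alpha)\beta}\lambda_\alpha]$, and therefore
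\[
\sum_{\alpha\in M}\lambda_\alpha=\sum_{\beta\in N}\;\sum_{\alpha\in f^{-1}(\beta)}\lambda_\alpha.
\]
A sum with one term equals that term, because $\Delta$ is then the sole inclusion.

Let $U$ be the group of nonzero scalars, and let $t=\sum_{(\lambda,n)\in U\times\NN}\lambda$. Reindexing shows that $t+1=t$ and that $\mu t=t$ for all $\mu\in U$. The first equation implies $t\neq0$. The second then implies $U=\{1\}$. Hence, $t=1$ and $1+1=1$. Since also $1+0=1$, any sum with a term $1$ is equal to $1$.
\end{proof}

\section{Completely distributive lattices}\label{lattices}

Let $L(X)$ be the set of states of $X$. We write $a\leq b$ if $\varphi a\leq\varphi b$ for all effects $\varphi$, where $0<1$. This is a partial order by Lemma~\ref{basic}(a). In this section, we show that $L(X)$ is a retract of a power set, and we construct $J$.

\begin{proposition}\label{order}
Let $X$ and $Y$ be objects.
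\begin{enumerate}
\item[(a)] $L(X)$ is a complete lattice whose joins are sums. Each morphism $X\to Y$ induces a join-preserving map $L(X)\to L(Y)$.
\item[(b)] For each family of morphisms $r_\alpha\colon X\to Y$, the morphism $r$ with name $\bigvee_\alpha\hat r_\alpha$ is their pointwise join: $ra=\bigvee_\alpha r_\alpha a$ for all $a\in L(X)$.
\item[(c)] For each $u\in L(X)$, there is an effect $\theta_u$ such that $\theta_ua=0$ if and only if $a\leq u$. With effects ordered pointwise, $u\mapsto\theta_u$ and $\varphi\mapsto\hat\varphi$ are order isomorphisms
\[
L(X)^{\mathrm{op}}\cong\C(X,I)\cong L(X^*).
\]
\item[(d)] The state $a\tensor b$ preserves joins in each variable, and every state of $X\tensor Y$ is a join of states of this form.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Proposition~\ref{two}, an effect vanishes on $\sum_\alpha a_\alpha$ exactly when it vanishes on every $a_\alpha$. Hence, the sum is the join. All morphisms preserve sums.

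(b) We have $ra=\ev_a\bigvee_\alpha\hat r_\alpha=\bigvee_\alpha\ev_a\hat r_\alpha=\bigvee_\alpha r_\alpha a$.

(c) Let $\theta_u$ be the pointwise join of the effects that vanish on $u$. It has the stated property by the definition of the order. It follows that $\theta_u\leq\theta_v$ exactly when $v\leq u$. By (a) and axiom 3, any effect equals $\theta_u$, where $u$ is the join of the states on which it vanishes. Finally, the bijection $\hat\varphi\mapsto\varphi$ preserves joins by (b), so it is an order isomorphism.

(d) The first claim holds because $a\tensor b=(a\tensor\id)b=(\id\tensor b)a$. Given $w\in L(X\tensor Y)$, let $v$ be the join of the states $a\tensor b\leq w$. Then, $\theta_v$ and $\theta_w$ agree on every state $a\tensor b$. By Lemma~\ref{basic}(b), they are equal, so $v=w$.
\end{proof}

\begin{lemma}\label{resolution}
Each object $X$ has a family of states $a_\alpha$ and effects $\varphi_\alpha$ such that
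\begin{equation}\label{res}
x=\bigvee_\alpha a_\alpha\varphi_\alpha x=\bigvee\{a_\alpha\mid\varphi_\alpha x=1\}\qquad\text{for all }x\in L(X).
\end{equation}
\end{lemma}

\begin{proof}
Under axiom 2, use Proposition~\ref{order}(d) to write $\eta=\bigvee_\alpha a_\alpha\tensor\hat\varphi_\alpha$. Applying $\id_X\tensor\ev_x$ and using \eqref{snake}, we obtain \eqref{res}.

Under axiom 2$'$, write $\epsilon^\dagger=\bigvee_\alpha b_\alpha\tensor c_\alpha$, and let $\varphi_\alpha=c_\alpha^\dagger$. By Proposition~\ref{order}(c), applied to $X^*$ and then to $X$, there is a state $a_\alpha$ of $X$ such that, for all effects $\psi$ on $X$,
\[
b_\alpha^\dagger\hat\psi=0\iff\psi\leq\theta_{a_\alpha}\iff\psi a_\alpha=0.
\]
The dagger fixes both scalars, so
\[
\psi x=\epsilon(\hat\psi\tensor x)=(\hat\psi^\dagger\tensor x^\dagger)\epsilon^\dagger
=\bigvee_\alpha(b_\alpha^\dagger\hat\psi)(c_\alpha^\dagger x)=\psi\bigvee_\alpha a_\alpha\varphi_\alpha x.
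\]
Since effects separate states, \eqref{res} follows.
\end{proof}

\begin{theorem}\label{embedding}
The functor $L$ from $\C$ to complete lattices and join-preserving maps is full and faithful. The lattice $L(M\cdot I)$ is the power set of $M$, with singletons $i_\alpha$. Every object of $\C$ is a retract of a copower of $I$ and has a dual.
\end{theorem}

\begin{proof}
Faithfulness is axiom 3. Fix $X$ and a family $\{(a_\alpha,\varphi_\alpha)\}_{\alpha\in N}$ that satisfies \eqref{res}. If $f\colon L(X)\to L(Y)$ preserves joins, then the pointwise join $r$ of the morphisms $f(a_\alpha)\varphi_\alpha$ satisfies $rx=f(x)$ for all $x$. Hence, $L$ is full.

The map $s\mapsto\{\alpha\mid p_\alpha s=1\}$ from $L(M\cdot I)$ to the power set of $M$ preserves joins and takes $i_\alpha$ to $\{\alpha\}$. It is injective by Lemma~\ref{coordinates}, so it is an isomorphism.

Let $m\colon X\to N\cdot I$ be the pointwise join of the morphisms $i_\alpha\varphi_\alpha$. By \eqref{res} and axiom 3, we have $[a_\alpha]m=\id_X$. Thus, $X$ is a retract of $N\cdot I$.

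It remains to find a dual under axiom 2$'$. Let $\eta=\bigvee_\alpha a_\alpha\tensor\hat\varphi_\alpha$. For all states $x$ and effects $\psi$, equation \eqref{res} and Proposition~\ref{order}(b) give
\[
(\id\tensor\epsilon)(\eta\tensor x)=(\id\tensor\ev_x)\eta=x,
\]
\[
(\epsilon\tensor\id)(\hat\psi\tensor\eta)=(\psi\tensor\id)\eta=\bigvee\{\hat\varphi_\alpha\mid\psi a_\alpha=1\}=\hat\psi.
\]
By axiom 3, these are the two equations that define a dual.
\end{proof}

\begin{definition}
For a set $M$, let $J(M)=M\cdot I$. For a relation $r\subseteq M\times N$, define $J(r)$ by $J(r)i_\alpha=\bigvee\{i_\beta\mid(\alpha,\beta)\in r\}$.
\end{definition}

\begin{proposition}\label{J}
$J$ is a full and faithful strong monoidal functor $\Rel\to\C$. It respects any braiding on $\C$.
\end{proposition}

\begin{proof}
It is a functor because morphisms preserve joins. A morphism $M\cdot I\to N\cdot I$ is a family of states of $N\cdot I$, and hence a family of subsets of $N$, so $J$ is full and faithful.

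We have $J(\{\ast\})\cong I$, and $i_{(\alpha,\beta)}\mapsto i_\alpha\tensor i_\beta$ defines an isomorphism $J(M\times N)\to J(M)\tensor J(N)$. It is natural by Proposition~\ref{order}(d). The coherence diagrams may be checked on the inclusions. There they commute because, by naturality, the associator takes $(a\tensor b)\tensor c$ to $a\tensor(b\tensor c)$, and the unitors take $1\tensor a$ and $a\tensor1$ to $a$. Similarly, any braiding is the identity on $I\tensor I$, so it takes $a\tensor b$ to $b\tensor a$.
\end{proof}

\section{Characterizations of $\Rel$}\label{characterizations}

Now assume axioms 1--4. We show that each of the conditions (ii)--(iv) makes $J$ an equivalence. Whenever an object $X$ is under discussion, $\{(a_\alpha,\varphi_\alpha)\}$ is a family that satisfies \eqref{res}. In particular, $\varphi_\alpha x=1$ implies $a_\alpha\leq x$. An \emph{atom} is a minimal nonzero state.

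\begin{lemma}\label{atoms}
If every state of $X$ is a join of atoms, then $X$ is a copower of $I$.
\end{lemma}

\begin{proof}
Let $x$ be an atom. By \eqref{res}, we have $x=a_\alpha$ for some $\alpha$ with $\varphi_\alpha x=1$. If $x\leq\bigvee_\beta y_\beta$, then $\varphi_\alpha y_\beta=1$ for some $\beta$, and so $x\leq y_\beta$. Therefore, distinct sets of atoms have distinct joins, and $L(X)$ is the power set of the set $M$ of atoms. By Theorem~\ref{embedding}, $X\cong M\cdot I$.
\end{proof}

Any dagger on $\C$ preserves zero morphisms and fixes both scalars. Consequently,
\begin{equation}\label{sym}
a^\dagger b=b^\dagger a\qquad\text{for all }a,b\in L(X).
\end{equation}

\begin{proposition}\label{definite}
Any definite dagger makes $\C$ a dagger monoidal category and $J$ a dagger monoidal equivalence.
\end{proposition}

\begin{proof}
Fix $X$. We may discard the indices for which $a_\alpha$ or $\varphi_\alpha$ is zero. If $0\neq x\leq\varphi_\alpha^\dagger$, then $\varphi_\alpha x=x^\dagger\varphi_\alpha^\dagger\geq x^\dagger x=1$, and so $a_\alpha\leq x$. This applies in particular to $x=\varphi_\alpha^\dagger$. Thus, $a_\alpha$ is the least nonzero state below $\varphi_\alpha^\dagger$, and it is an atom. By \eqref{res} and Lemma~\ref{atoms}, every object is a copower of $I$, so $J$ is an equivalence.

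For any copower, the family $\{(i_\alpha,p_\alpha)\}$ satisfies \eqref{res}. Hence, $i_\alpha$ is the least nonzero state below $p_\alpha^\dagger$. In a power set, this forces $p_\alpha^\dagger=i_\alpha$. It follows that $p_\alpha J(r)^\dagger i_\beta=p_\beta J(r)i_\alpha$, so $J(r)^\dagger=J(r^\dagger)$.

Let $u\colon X\to Y$ be an isomorphism, and present $X$ as a copower. Then, $Y$ is a copower with inclusions $ui_\alpha$ and corresponding effects $p_\alpha u^{-1}$. By the previous paragraph, $p_\alpha u^{-1}=(ui_\alpha)^\dagger=p_\alpha u^\dagger$. Lemma~\ref{coordinates} gives $u^{-1}=u^\dagger$.

Thus, every isomorphism of $\C$ is unitary, including the coherence isomorphisms of $\C$ and of $J$. The equation $(r\tensor s)^\dagger=r^\dagger\tensor s^\dagger$ therefore passes from $\Rel$ to $\C$ along $J$.
\end{proof}

For conditions (iii) and (iv), we use a classical interpolation argument from the theory of completely distributive lattices; compare \cite{Raney1}. A nonzero state $v$ is \emph{join-irreducible} if $v=y\vee z$ implies $v=y$ or $v=z$.

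\begin{lemma}\label{irreducible}
Every state is a join of join-irreducible states.
\end{lemma}

\begin{proof}
It suffices to find, whenever $x\not\leq u$, a join-irreducible $v\leq x$ with $v\not\leq u$. Choose $\alpha_0$ with $\varphi_{\alpha_0}x=1$ and $a_{\alpha_0}\not\leq u$. Given $\alpha_n$ with $\varphi_{\alpha_n}x=1$, apply $\varphi_{\alpha_n}$ to \eqref{res} to obtain $\alpha_{n+1}$ with
\[
\varphi_{\alpha_n}a_{\alpha_{n+1}}=1,\qquad\varphi_{\alpha_{n+1}}x=1.
\]
Then, $a_{\alpha_0}\leq a_{\alpha_1}\leq\cdots\leq x$. The join $v$ of this sequence satisfies $v\leq x$ and $v\not\leq u$.

Let $v=y\vee z$. For each $n$, we have $\varphi_{\alpha_n}v=1$, so $\varphi_{\alpha_n}y=1$ or $\varphi_{\alpha_n}z=1$. Hence, $a_{\alpha_n}\leq y$ or $a_{\alpha_n}\leq z$. One alternative holds for infinitely many $n$, so $v=y$ or $v=z$.
\end{proof}

\begin{proposition}\label{kernels}
Assume that every effect has a kernel and that $L(X)\cong L(X)^{\mathrm{op}}$ for every object $X$. Then, $J$ is an equivalence.
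\end{proposition}

\begin{proof}
Let $v$ be a nonzero state of any object $X$. The kernel $K\to X$ of $\theta_v$ identifies $L(K)$ with the interval $[0,v]$ of $L(X)$. This interval is therefore isomorphic to its opposite. We obtain the following criterion: $v$ is join-irreducible if and only if any two nonzero states below $v$ have a nonzero meet.

By Lemmas~\ref{atoms} and~\ref{irreducible}, it suffices to show that each join-irreducible $v\in L(X)$ is an atom. Replacing $X$ by $K$, we may assume that $v$ is the top of $L(X)$. By the criterion, any two nonzero states of $X$ have a nonzero meet.

The same is then true of $X\tensor X$. Indeed, two nonzero states of $X\tensor X$ lie above $a\tensor b$ and $a'\tensor b'$, respectively, for some nonzero $a$, $b$, $a'$, and $b'$. Both lie above $(a\wedge a')\tensor(b\wedge b')$, which is nonzero because $\theta_0\tensor\theta_0$ takes the value $1$ on it. By the criterion again, every nonzero state of $X\tensor X$ is join-irreducible. Hence, $L(X\tensor X)$ is a chain.

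Suppose that $0<u<v$. The effect $\theta_0\tensor\theta_u$ is $1$ on $u\tensor v$ and $0$ on $v\tensor u$, while the effect $\theta_u\tensor\theta_0$ takes the opposite values. These two states are thus incomparable, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion and the assertion about braidings are contained in Theorem~\ref{embedding} and Proposition~\ref{J}. Conditions (ii)--(iv) hold in $\Rel$, and they transfer along a monoidal equivalence $\C\to\Rel$. Proposition~\ref{definite} shows that (ii) implies (i), and it proves the assertion about definite daggers.

Assume (iii). Every effect has the form $x^\dagger$, so \eqref{sym} shows that $a\mapsto a^\dagger$ is an order isomorphism $L(X)\cong\C(X,I)$. Assuming (iv) instead, we have $L(X)\cong L(X^*)$. In either case, $L(X)\cong L(X)^{\mathrm{op}}$ by Proposition~\ref{order}(c), and Proposition~\ref{kernels} yields (i).
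\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
The hypotheses hold in $\Rel$. Conversely, they include axiom 2$'$, so they imply axiom 2 by Theorem~\ref{embedding}. Now apply Proposition~\ref{definite}.
\end{proof}

The idempotent completion of $\Rel$ is the category of completely distributive lattices and join-preserving maps \cite{RosebrughWood}. We obtain axioms for it as well.

\begin{corollary}
A monoidal category is equivalent to the idempotent completion of $\Rel$ if and only if it satisfies axioms 1--4 and its idempotents split.
\end{corollary}

\begin{proof}
Passing to the idempotent completion preserves coproducts, separators, scalars, and the existence of duals. Conversely, if idempotents split in $\C$, then $J$ extends to the idempotent completion of $\Rel$. The extension is a monoidal equivalence by the first assertion of Theorem~\ref{main}.
\end{proof}

\section{Shared axioms for $\Rel$ and $\Hilb$}\label{common}

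We now drop the previous assumptions. Let $\C$ be a dagger category with an object $I$ that satisfies axioms A--E, F$'$, G$'$, and H. Its dagger is definite, as shown in section~\ref{terms}. A \emph{point} of $X$ is a dagger kernel $I\to X$. By axiom G$'$, the object $I$ is a separator, and every nonzero object has a point.

As in \cite[Lemma~4.9]{Kornell}, every dagger kernel $k$ satisfies
\begin{equation}\label{split}
kk^\dagger+k^\perp k^{\perp\dagger}=\id,
\end{equation}
because the two sides agree on $k$ and on $k^\perp$. For a state $a$, let $m_a=\ker(a^\dagger)^\perp$ and $P_a=m_am_a^\dagger$. Then, $P_aa=a$, and $P_ay=0$ whenever $a^\dagger y=0$.

\begin{lemma}\label{dichotomy}
Either the scalars form a division ring, or they are $0$ and $1$ with $1+1=1$.
\end{lemma}

\begin{proof}
By axiom F$'$, a scalar with zero kernel is invertible. Let $\lambda$ be a scalar whose dagger kernel $k\colon K\to I$ is nonzero, and let $x$ be a point of $K$. The scalar $kx$ is monic and hence invertible. Since $\lambda kx=0$, we have $\lambda=0$. Thus, all nonzero scalars are invertible.

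If $1$ has an additive inverse, then the scalars form a division ring. Otherwise, $\mu+\nu=0$ implies $\mu=\nu=0$. For $\lambda\neq0$, the effect $[1,\lambda]\colon I\oplus I\to I$ then vanishes on no nonzero state, so its kernel is zero. By axiom F$'$, we have $[1,\lambda]=\mu[1,1]$ for some $\mu$, whence $\lambda=1$. Finally, $1+1\neq0$, so $1+1=1$.
\end{proof}

\begin{lemma}\label{isometry}
Let $\{x_\alpha\}_{\alpha\in M}$ be pairwise orthogonal points of $X$, and let $S$ be an $\ell^2$-coproduct indexed by $M$. There is a dagger monomorphism $u\colon S\to X$ with $ui_\alpha=x_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
We show by induction on finite $N\subseteq M$ that $\sum_{\alpha\in N}x_\alpha x_\alpha^\dagger+cc^\dagger=\id_X$ for some $c$. For $N=\emptyset$, take $c=\id_X$. Given the equation for $N$ and given $\beta\notin N$, let $q=x_\beta^\perp x_\beta^{\perp\dagger}$. This is a self-adjoint idempotent that fixes $x_\alpha$ for each $\alpha\in N$. Composing the equation with $q$ on both sides, we find that
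\[
\sum_{\alpha\in N}x_\alpha x_\alpha^\dagger+(qc)(qc)^\dagger=q.
\]
Adding $x_\beta x_\beta^\dagger$ and using \eqref{split} completes the induction.

The family is thus bounded, so $u$ exists. Since $i_\beta^\dagger u^\dagger ui_\alpha=i_\beta^\dagger i_\alpha$ and the inclusions are jointly epic, $u^\dagger u=\id_S$.
\end{proof}

\begin{proposition}\label{boolean}
If the scalars are $0$ and $1$ with $1+1=1$, then $\C$ is dagger equivalent to $\Rel$.
\end{proposition}

\begin{proof}
Let $\Pt(X)$ be the set of points of $X$, and let $\Pt(r)=\{(x,y)\mid y^\dagger rx=1\}$. This assignment preserves the dagger, and $\Pt(r)$ determines $r$ by two applications of axiom G$'$.

Let $x$ and $y$ be points of $X$ with $x^\dagger y=1$. By \eqref{split}, $y=x+x^\perp x^{\perp\dagger}y$. Since $x+x=x$, we get $x+y=y$. Symmetrically, $x+y=x$. Hence, distinct points are orthogonal, and $\Pt$ preserves identities.

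To see that $\Pt$ preserves composition, it suffices to show, for states $a$ and $b$ of an object, that $b^\dagger a=1$ exactly when some point $y$ has $b^\dagger y=y^\dagger a=1$. If there is such a point, then $b^\dagger a=1$ by \eqref{split} with $k=y$. Assume that there is none, and let $y$ be any point. If $y^\dagger a=0$, then $P_ay=0$. Otherwise, $b^\dagger y=0$, and $b^\dagger P_ay$ is a summand of this scalar by \eqref{split}. In both cases, $b^\dagger P_ay=0$. By axiom G$'$, $b^\dagger P_a=0$, and so $b^\dagger a=b^\dagger P_aa=0$.

Apply Lemma~\ref{isometry} to the family of all points of an object. The resulting dagger monomorphism is epic by axiom G$'$, so it is unitary. Thus, every object is an $\ell^2$-coproduct whose inclusions are its points. Every family of scalars is bounded, with $b=c=1$. Consequently, every subset of $\Pt(Y)$ has the form $\{y\mid y^\dagger a=1\}$ for a state $a$ of $Y$.

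Let $R\subseteq\Pt(X)\times\Pt(Y)$. Let $a_x$ be the state for the subset $\{y\mid(x,y)\in R\}$, and let $t$ be the state for all of $\Pt(Y)$. For finite $N$, we have $\sum_{x\in N}a_xa_x^\dagger+tt^\dagger=tt^\dagger$, since $\Pt$ takes both sides to the total relation. Hence, $\{a_x\}$ is bounded, and some $r$ satisfies $rx=a_x$ for all $x$. Then, $\Pt(r)=R$, so $\Pt$ is full.

Finally, let $S$ be an $\ell^2$-coproduct indexed by any set $M$. A point of $S$ other than the inclusions would be orthogonal to all of them and hence zero, contrary to axiom E. Thus, $\Pt(S)\cong M$.
\end{proof}

We recall Sol\`er's theorem \cite{Soler}. Let $V$ be a vector space over an involutive division ring $\KK$ with a nondegenerate Hermitian form. Assume that $V$ is \emph{orthomodular}, meaning that $V=W\oplus W^\perp$ whenever $W=W^{\perp\perp}$, and that $V$ contains an infinite orthonormal sequence. Then, $\KK$ is isomorphic to $\RR$, $\CC$, or $\HH$ with its standard involution, and $V$ is a Hilbert space.

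\begin{proposition}\label{hilbert}
If the scalars form a division ring $\KK$, then $\KK$ is $\RR$, $\CC$, or $\HH$, and $\C$ is dagger equivalent to $\Hilb_\KK$.
\end{proposition}

\begin{proof}
The set $V(X)=\C(I,X)$ is a right $\KK$-vector space with the Hermitian form $a^\dagger b$, and $a^\dagger a\neq0$ for $a\neq0$.

We first normalize vectors. Let $a\neq0$. For each $b$, the vector $b-a(a^\dagger a)^{-1}a^\dagger b$ is orthogonal to $a$, so $P_ab=a(a^\dagger a)^{-1}a^\dagger b$. Hence, $m_a\colon K\to X$ identifies $V(K)$ with the line $a\KK$. A point $x$ of $K$ spans $V(K)$, so $xx^\dagger=\id_K$. Therefore, $m_ax$ is a point that spans $a\KK$. It follows that every line contains a unit vector. It also follows that every unit vector is a point, since it differs from a point by a unitary scalar.

Let $W=W^{\perp\perp}\subseteq V(X)$. Choose a maximal orthonormal family $\{x_\alpha\}$ in $W$, and let $u\colon S\to X$ be as in Lemma~\ref{isometry}. If $y\in W^\perp$, then $y^\dagger ui_\alpha=0$ for all $\alpha$, so $y^\dagger u=0$. Hence, $u$ maps $V(S)$ into $W$. For $w\in W$, the vector $w-uu^\dagger w$ lies in $W$ and is orthogonal to every $x_\alpha$, so it is zero by maximality. Thus, $uu^\dagger$ is a self-adjoint idempotent with range $W$, and $V(X)$ is orthomodular.

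Let $S_\NN$ be an $\ell^2$-coproduct indexed by $\NN$. By Sol\`er's theorem, $\KK$ is $\RR$, $\CC$, or $\HH$, and $V(X\oplus S_\NN)$ is a Hilbert space. So is its orthogonal summand $V(X)$. One identification of $\KK$ serves for all $X$, because any two agree on the self-adjoint scalars, $\RR$ having no nontrivial automorphism. Each map $V(r)$ has the adjoint $V(r^\dagger)$, so it is bounded by the closed graph theorem. We obtain a faithful, additive, dagger-preserving functor $V\colon\C\to\Hilb_\KK$.

Let $t\colon V(X)\to V(Y)$ be an isometry, and let $\{x_\alpha\}$ be an orthonormal basis of $V(X)$. Lemma~\ref{isometry} gives dagger monomorphisms $u$ and $v$ with $ui_\alpha=x_\alpha$ and $vi_\alpha=tx_\alpha$. Then, $t=V(vu^\dagger)$. A contraction $t$ is the first component of the isometry
\[
V(X)\to V(Y\oplus X),\qquad a\mapsto\bigl(ta,(1-t^\dagger t)^{1/2}a\bigr),
\]
and every bounded operator is a finite sum of contractions. Hence, $V$ is full.

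If $S$ is an $\ell^2$-coproduct indexed by $M$, then its inclusions form an orthonormal basis of $V(S)$, because they are jointly epic. Every Hilbert space is therefore unitarily isomorphic to some $V(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shared}]
The four categories satisfy axioms A--E, with subsets or closed subspaces as dagger kernels. Axiom F$'$ holds because a subset is determined by its complement and a functional is determined up to a scalar by its kernel. Axiom G$'$ holds because points are elements or unit vectors. Axiom H was verified in section~\ref{terms}. The converse is Lemma~\ref{dichotomy} with Propositions~\ref{boolean} and~\ref{hilbert}.

Assume the additional monoidal structure and axiom G. Scalars commute, which excludes $\HH$. For states, we have
\[
a\tensor b=(a\tensor\id)b=(\id\tensor b)a,\qquad(a\tensor b)^\dagger(a'\tensor b')=(a^\dagger a')(b^\dagger b').
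\]
In the Hilbert space case, these equations give an isometry $V(X)\tensor V(Y)\to V(X\tensor Y)$. By axiom G, only the zero vector is orthogonal to its range, so it is unitary.

In the other case, regard states as sets of points. The equations show that the states $x\tensor y$, for points $x$ and $y$, are nonempty and pairwise disjoint, and that $a\tensor b$ is the union of those with $x\in a$ and $y\in b$. By axiom G, they separate the effects on $X\tensor Y$. Hence, they are singletons, and they cover $\Pt(X\tensor Y)$. This gives a bijection $\Pt(X)\times\Pt(Y)\to\Pt(X\tensor Y)$.

In both cases, naturality, coherence, and symmetry may be checked on tensor products of states, where they hold as in Proposition~\ref{J}.
\end{proof}

\section{Independence of the axioms}\label{independence}

None of the following categories is equivalent to $\Rel$ or to any $\Hilb_\FF$. The first two examples show that none of axioms 1--4 can be omitted, even from a dagger symmetric monoidal category with dagger kernels. With the third, they show that axioms 1--4 and definiteness are independent, and that so are the hypotheses of Corollary~\ref{closed}.

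\begin{example}
Among axioms 1--4, the category of finite sets and relations fails only axiom 1. The category of $\mathbb{Z}/2$-sets and invariant relations fails only axiom 3: the two automorphisms of the free orbit agree on both of its states. The category $\Rel\times\Rel$ fails only axiom 4. In all three, dagger kernels and self-dualities are formed as in $\Rel$.
\end{example}

\begin{example}
Let $\RO(X)$ be the complete Boolean algebra of regular open subsets of a topological space $X$. Take spaces as objects and join-preserving maps $\RO(X)\to\RO(Y)$ as morphisms. A map $f$ preserves joins exactly when there is a map $f^\dagger$ with
\[
f(U)\cap V=\emptyset\iff U\cap f^\dagger(V)=\emptyset,
\]
namely $f^\dagger(V)=\neg\bigvee\{U\mid f(U)\cap V=\emptyset\}$. This defines the dagger. The dagger kernels are given by regular open subspaces, and disjoint unions are dagger biproducts.

The monoidal product is the product of spaces, with
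\[
(f\tensor g)(W)=\bigvee\{f(U)\times g(V)\mid U\times V\subseteq W\},
\]
where $U$ and $V$ are regular open. Every regular open subset of a product is a join of such rectangles. Testing disjointness on rectangles shows that $(f\tensor g)(W)$ misses $W'$ exactly when $W$ misses $(f^\dagger\tensor g^\dagger)(W')$. Hence, $f\tensor g$ is a morphism with dagger $f^\dagger\tensor g^\dagger$. It takes $U\times V$ to $f(U)\times g(V)$, and morphisms are determined on rectangles. Functoriality, coherence, and axiom G follow.

This category satisfies A--G, F$'$, H, and axioms 1, 3, and 4, but $\RO(\RR)$ has no atoms. Thus, duals cannot be omitted from Theorem~\ref{main}, closedness cannot be omitted from Corollary~\ref{closed}, and G cannot replace G$'$ in Theorem~\ref{shared}.
\end{example}

\begin{example}
Take posets as objects and down-sets of $P^{\mathrm{op}}\times Q$ as morphisms $P\to Q$, composed as relations. With the product of posets, this monoidal category satisfies axioms 1--4. The copowers of $I$ are the antichains, and $P^*=P^{\mathrm{op}}$. The kernel of a morphism is the down-set of elements that it relates to nothing. The two-element chain has three states, so kernels alone do not suffice in (iii) or (iv).

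Now take as objects the posets with a chosen order-reversing involution $x\mapsto\bar x$, and keep the same morphisms. Axioms 1--4 still hold, every object is isomorphic to its dual, and $r^\dagger=\{(y,x)\mid(\bar x,\bar y)\in r\}$ makes the category dagger monoidal. The two-element chain is still an object. Thus, kernels cannot be omitted from (iii) or (iv), and definiteness cannot be omitted from (ii) or from Corollary~\ref{closed}.
\end{example}

\begin{example}
Take sets as objects and bounded functions $X\times Y\to[0,\infty)$ as morphisms, with
\[
(sr)(x,z)=\sup_y r(x,y)s(y,z).
\]
The dagger is the transpose, and the monoidal product is the Cartesian product, with entries multiplied. Dagger kernels, finite dagger biproducts, and dagger duals are given by the same $0$--$1$ matrices as in $\Rel$, and addition is the pointwise maximum. Axioms A--G and G$'$ hold. So does H, because a bounded family of states satisfies $a_\alpha(y)^2\leq\sup b$. Thus, F cannot replace F$'$ in Theorem~\ref{shared}.

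The dagger kernels here are the injections, which have directed colimits. Hence, this example also shows that such colimits cannot replace the infinite biproducts in Kornell's characterization of $\Rel$.
\end{example}

\begin{example}
Consider sets and locally bifinite relations \cite{AbramskyHeunen}, in which each element on either side is related to only finitely many elements. This dagger symmetric monoidal subcategory of $\Rel$ satisfies A--G, F$'$, and G$'$, and its dagger kernels are again the injections. The object $\NN$ has a countably infinite set of states. Thus, directed colimits of dagger kernels cannot replace H in Theorem~\ref{shared}.
\end{example}

\begin{remark}
Theorem~\ref{main} assumes duals but no compatibility between the dagger and the monoidal product, while Corollary~\ref{closed} assumes that compatibility but only closedness. We do not know whether both weakenings can be made at once.
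\end{remark}

\end{document}
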